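\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{Boundary Control of Reaction-Diffusion PDEs on Balls\\ with Arbitrary Reaction Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Volterra backstepping transformation is constructed for the reaction-diffusion equation on an $n$-ball, $n\ge2$, with an arbitrary bounded reaction coefficient. No symmetry, smallness or spatial smoothness is assumed, and the coefficient may vary in time under a Gevrey bound of order two. The transformation yields a boundary controller and a boundary observer that stabilize the plant in $H^1$ at any prescribed rate. The Gevrey order cannot be raised, and the ball cannot be replaced: on every other bounded domain that is convex or of class $C^1$, some smooth reaction coefficient cannot be removed by any transformation of the form identity plus compact.
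\end{abstract}

\noindent\textbf{Keywords:} parabolic equations / backstepping / observer design / spherical harmonics / Carleman estimates

\section*{Introduction}

This paper shows that backstepping applies on an $n$-ball whatever the spatial dependence of the reaction coefficient, and that among convex or $C^1$ domains only balls have this property.

A coefficient that depends on the angle couples all spherical harmonics, so the kernel equation becomes an ultrahyperbolic equation in $2n$ variables with a source concentrated on the diagonal. We solve it in two stages. A Cauchy integral of plane waves solves the unperturbed kernel equation for any bounded Volterra source, with a gain in the angular degree. After $2n$ iterations the residual is Hilbert--Schmidt, and a Carleman estimate removes it, however large the coefficient is.

Our starting point is the output-feedback design of Vazquez and Krstic~\cite{VK} for constant coefficients. They list varying coefficients and other domains as open problems. Later designs on balls rely on symmetry~\cite{VKdisk,VKsphere,survey}. The closest result, due to Vazquez, Zhang, Qi and Krstic~\cite{VZQK}, covers coefficients that are even analytic functions of the radius. Other domains have been treated under symmetry assumptions~\cite{LX}, for constant coefficients and graph-monotone boundaries~\cite{Bel}, and by simulating the plant on a larger ball or rectangle~\cite{V26}. In one dimension, Gevrey time dependence is a standard assumption~\cite{MK}, and smoothness alone does not suffice~\cite{Kannai}. For time-invariant coefficients, stabilizability on general domains is known through spectral methods~\cite{Triggiani,Barbu}. What is new here is the exact Volterra equivalence with the heat equation, and the design that follows from it.

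Several ideas are borrowed. Iterating a solver for a commutator equation is Friedrichs' method~\cite{Friedrichs}. Correcting an outgoing wave by a Cauchy integral of its scattering amplitude is modelled on Newton's regular solution~\cite{Newton}. Carleman weights vanishing on a null cone appear in Alexakis--Shao~\cite{AS} and, for ultrahyperbolic operators, in Jena~\cite{Jena}; the exponent $4/3$ is familiar from unique continuation~\cite{Meshkov}. The negative result uses Gaussian beams~\cite{Ralston}.

Section~\ref{s:main} states the results and Section~\ref{s:tools} collects the tools. The transformation is built in Section~\ref{s:design} and the observer in Section~\ref{s:obs}. Section~\ref{s:stab} proves stability, Section~\ref{s:limits} proves the negative results, and Section~\ref{s:concl} concludes.

\section{Main result}\label{s:main}

Let $n\ge2$, $\epsilon>0$ and $B_R=\{x\in\R^n:|x|<R\}$, and let $\gamma$ be the trace on $\partial B_R$. The plant, with actuation $U$ and measurement $y$, is
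\begin{equation}\label{plant}
u_t=\epsilon\Delta u+\lambda(t,x)u,\qquad \gamma u=U,\qquad y=\partial_r u|_{\partial B_R}.
\end{equation}
We assume that $\lambda$ is real, that $t\mapsto\lambda(t,\cdot)$ is smooth from $[0,\infty)$ to $L^\infty(B_R)$, and that for some $M$
\begin{equation}\label{hyp}
\|\partial_t^m\lambda(t,\cdot)\|_{L^\infty}\le M\Big(\frac{\epsilon}{40R^2}\Big)^m(m!)^2,\qquad t\ge0,\quad m\ge0 .
\end{equation}
\emph{Every time-invariant $\lambda\in L^\infty(B_R)$ satisfies \eqref{hyp}.} So does every bounded $\lambda$ that is uniformly Gevrey of order less than two in $t$.

A bounded operator $X$ on $L^2(B_R)$ is called \emph{Volterra} if, for every $r\le R$, the restriction of $Xf$ to $B_r$ depends only on the restriction of $f$ to $B_r$. For an integral operator this says that the kernel $X(x,\xi)$ is supported in $|\xi|\le|x|$, as in~\cite{VK}. A dot denotes $\partial_t$.

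\begin{theorem}\label{t:transf}
Assume \eqref{hyp}, let $c\ge0$ and put $q=(\lambda+c)/\epsilon$. For each sign there is a family $T=T_\pm(t)$, $t\ge0$, of real invertible operators on $L^2(B_R)$ with the following properties.
\begin{enumerate}
\item[(i)] $T$ and $T^{-1}$ are Volterra, and $T-I$ is compact.
\item[(ii)] $T$ and $T^{-1}$ are bounded and continuous in $t$ as operators on $L^2$, $H^1$ and $H^2$. As operators on $L^2$ they are $C^1$ in $t$, with bounded derivative.
\item[(iii)] $\Delta Tu-T(\Delta+q)u=\pm\epsilon^{-1}\dot Tu$ for all $u\in H^2(B_R)$.
\item[(iv)] The gain $G_\pm=\gamma(I-T_\pm)$ extends to an operator $L^2(B_R)\to H^{-1/2}(\partial B_R)$, bounded and continuous in $t$.
\end{enumerate}
If $\lambda$ is time-invariant, then $T_+=T_-$ is time-invariant.
\end{theorem}

Thus $w=T_+u$ maps \eqref{plant}, with the full-state law $U=G_+u$, to $w_t=\epsilon\Delta w-cw$, $\gamma w=0$. For output feedback we use the adjoint $G_-^*:H^{1/2}(\partial B_R)\to L^2(B_R)$ as injection gain:
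\begin{equation}\label{obs}
\hat u_t=\epsilon\Delta\hat u+\lambda\hat u+\epsilon G_-^*\big(y-\partial_r\hat u|_{\partial B_R}\big),\qquad
\gamma\hat u=U=G_+\hat u .
\end{equation}
Solutions are sought in $\mathcal W=L^2_{\rm loc}([0,\infty);H^2)\cap H^1_{\rm loc}([0,\infty);L^2)\subset C([0,\infty);H^1)$.

\begin{theorem}\label{t:stab}
Assume \eqref{hyp} and let $c\ge0$. Let $u_0,\hat u_0\in H^1(B_R)$ satisfy $\gamma u_0=\gamma\hat u_0=G_+(0)\hat u_0$. Then \eqref{plant}, \eqref{obs} has a unique solution $(u,\hat u)\in\mathcal W^2$ with these initial data, and
\[
\|u(t)\|_{H^1}+\|\hat u(t)\|_{H^1}\le Ce^{-ct}\big(\|u_0\|_{H^1}+\|\hat u_0\|_{H^1}\big),
\]
with $C$ independent of $t$ and of the data.
\end{theorem}

The compatibility condition holds for the data $u_0\in H^1_0$, $\hat u_0=0$ considered in~\cite{VK}. The last theorem shows that the shape of the domain and the exponent $2$ in \eqref{hyp} are both forced.

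\begin{theorem}\label{t:sharp}
(a) Let $\Omega\subset\R^n$ be a bounded domain, convex or of class $C^1$, that is not a ball. There is a real $\lambda\in C_c^\infty(\Omega)$ for which no $c\in\R$ and no operator $T$ on $L^2(\Omega)$ with $T-I$ compact satisfy
\begin{equation}\label{inter}
(\epsilon\Delta-c)Tu=T(\epsilon\Delta+\lambda)u\quad\text{in }\mathcal D'(\Omega),\qquad u\in C^\infty(\overline\Omega).
\end{equation}
(b) If $\lambda=\lambda(t)$ is smooth and a family $T_+$ satisfying (i)--(iii) exists on $B_R$, then $\lambda$ is locally Gevrey of order two on $(0,\infty)$.
\end{theorem}

\section{Volterra operators and spherical harmonics}\label{s:tools}

In Sections~\ref{s:tools} and~\ref{s:design} we use the variables $x/(2R)$ and $\epsilon t/(4R^2)$, so that $\epsilon=1$ and $R=1/2$. We extend $q$ by zero to the unit ball $B$. By \eqref{hyp}, its time derivatives satisfy
\begin{equation}\label{qbound}
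\|q^{(m)}(t)\|_{L^\infty(B)}\le C\,10^{-m}(m!)^2 .
\end{equation}
Functions are complex-valued. Unlabelled norms are $L^2$ norms or the corresponding operator norms, and $\jp k=1+|k|$.

\subsection{Volterra operators}

The Volterra operators on $L^2(B)$ form a closed algebra $\V$, which contains multiplication by bounded functions. Each $X\in\V$ induces an operator on $L^2(B_r)$, compatibly with products. We have $\|1_{B_r}Xf\|\le\|X\|\|1_{B_r}f\|$, and the same holds for $X^*$ with $B\setminus B_r$ in place of $B_r$. Squaring and integrating in $r$ gives, for radial weights $\omega\ge0$,
\begin{equation}\label{weights}
\|\omega Xf\|\le\|X\|\|\omega f\|\quad(\omega\text{ nonincreasing}),\qquad
\|\omega X^*f\|\le\|X\|\|\omega f\|\quad(\omega\text{ nondecreasing}).
\end{equation}
A \emph{shell} of width $\delta$ is a set $\{a\le|x|<a+\delta\}\subset B$. The second part of the next lemma is due to Ringrose~\cite{Ringrose}.

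\begin{lemma}\label{l:inv}
Let $K\in\V$. If $B$ is partitioned into $J$ shells whose indicators satisfy $\|\chi_iK\chi_i\|\le1/2$, then $(I+K)^{-1}\in\V$, with norm bounded in terms of $J$ and $\|K\|$. If $K$ is compact, its spectrum is $\{0\}$. If $K$ is of trace class, $\operatorname{tr}K=0$.
\end{lemma}

\begin{proof}
Let $K_d=\sum\chi_iK\chi_i$. Then $I+K_d$ is inverted by a Neumann series, and $(I+K_d)^{-1}(K-K_d)$ is strictly block triangular, so its $J$-th power vanishes. This proves the first claim. If $K$ is compact, approximation by finite rank operators shows that $\|K\chi\|\to0$ uniformly as the width of the shell tends to zero. The first claim then applies to every multiple of $K$. Finally, the trace is the sum of the eigenvalues, by Lidskii's theorem~\cite[Ch.~3]{Simon}.
\end{proof}

For bounded $X,F$ we write $[\Delta,X]=F$ if $\Delta Xf=X\Delta f+Ff$ in $\mathcal D'(B)$ whenever $f,\Delta f\in L^2(B)$. By dilation and mollification, it suffices to check this for restrictions of Schwartz functions. The relation passes to norm limits and obeys the product rule.

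\subsection{Plane waves}

Let $\Sp$ be the unit sphere. Let $P_l$ be the projection onto the spherical harmonics of degree $l$, acting on $L^2(\Sp)$ or on $L^2(B)$. Define $E(k):L^2(\Sp)\to L^2(B)$ by
\[
E(k)g(x)=\int_\Sp e^{ik\theta\cdot x}g(\theta)\,d\theta .
\]
This is entire in $k$, with $(\Delta+k^2)E(k)=0$. Also $E(-k)=E(k)\Pi$, where $\Pi g(\theta)=g(-\theta)$. For a harmonic $Y$ of degree $l$, and $\nu=l+n/2-1$,
\begin{equation}\label{bessel}
E(k)Y(r\theta)=(2\pi)^{n/2}i^l(kr)^{1-n/2}J_\nu(kr)Y(\theta),
\end{equation}
so $E(k)P_l=P_lE(k)$. We use the bounds
\begin{equation}\label{Ebounds}
\|E(k)\|+\|E'(k)\|\le C\jp k^{(1-n)/2}\quad(k\in\R),\qquad
\|E(k)P_l\|\le C\sum_{j\ge l}\frac{|k|^j}{j!}\quad(k\in\mathbb C).
\end{equation}
The first is the Agmon--H\"ormander estimate~\cite[Thm.~7.1.26]{Hormander}, together with $E'(k)=i\sum_jx_jE(k)\theta_j$. The second follows by expanding the exponential.

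For real $k$ and $f\in L^2(B)$ we have $E(k)^*f=\hat f(k\,\cdot)$, where $\hat f$ is the Fourier transform. Fourier inversion reads
\begin{equation}\label{inversion}
f=(2\pi)^{-n}\int_0^\infty E(k)\hat f(k\,\cdot)\,k^{n-1}dk .
\end{equation}
For an operator $X$ on $L^2(B)$ put
\[
\tn X^2=(2\pi)^{-n}\int_0^\infty\|XE(k)\|^2k^{n-1}dk .
\]
With Hilbert--Schmidt norms in the integrand, the right side would be $\|X\|_\HS^2$. Hence, by \eqref{inversion} and Cauchy--Schwarz,
\begin{equation}\label{norms}
\|X\|\le\tn X\le\|X\|_\HS,\qquad \|XP_l\|_\HS\le C(1+l)^{(n-2)/2}\tn{XP_l}.
\end{equation}
Moreover $\tn{AX}\le\|A\|\,\tn X$. If $\tn X<\infty$, then $X$ is compact, because truncating \eqref{inversion} in $k$ approximates it in norm by compact operators.

\begin{lemma}\label{l:PW}
Let $Y$ be a harmonic of degree $l$. Let $h$ be entire, with $h(-k)=(-1)^lh(k)$, $h(k)=O(k^l)$ at $0$, and $|h(k)|\le Ce^{r|\operatorname{Im}k|}$. Then $k\theta\mapsto h(k)Y(\theta)$ is the Fourier transform of a distribution supported in $\overline B_r$.
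\end{lemma}

\begin{proof}
Write $h(k)=k^lm(k^2)$ with $m$ entire, and extend $Y$ to a homogeneous polynomial $H$ of degree $l$. The function is $H(\zeta)m(\zeta\cdot\zeta)$, which is entire on $\mathbb C^n$. Since $|\operatorname{Im}\sqrt{\zeta\cdot\zeta}|\le|\operatorname{Im}\zeta|$, the Paley--Wiener--Schwartz theorem~\cite[Thm.~7.3.1]{Hormander} applies.
\end{proof}

\subsection{The constant-coefficient kernel}

The first-order term in $\lambda$ of the transformation of~\cite{VK} is
\[
Vf(r\theta)=\frac12\sum_l\int_0^r\rho\Big(\frac\rho r\Big)^{l+n-2}(P_lf)(\rho\theta)\,d\rho .
\]
It belongs to $\V$ and commutes with each $P_l$. We need
\begin{equation}\label{V}
\|V^m\|\le1/m!,\qquad[\Delta,V]=I,\qquad\tn V<\infty .
\end{equation}
After conjugation by $r^{(n-1)/2}$, each radial kernel is bounded by $1/2$, which gives the first property. Next, $V$ replaces $J_\nu(kr)$ in \eqref{bessel} by $\frac r{2k}J_{\nu+1}(kr)$. Therefore $\|VE(k)\|\le\|E(k)\|/(2k)$ for $k>0$, which gives the third. The same formula says that $VE(k)Y=-k^l\partial_{k^2}(k^{-l}E(k)Y)$. Hence $(\Delta+k^2)VE(k)=E(k)$, and \eqref{inversion} gives the second.

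\section{Full-state control law design}\label{s:design}

Fix $\varsigma=\pm1$. We construct $S=T_\pm^{-1}$ on $B$ as a solution of
\begin{equation}\label{Seq}
[\Delta,S]+qS=\varsigma\dot S .
\end{equation}

\subsection{The kernel equation with a bounded source}

\begin{proposition}\label{p:Gamma}
There is a linear map $\Gamma:\V\to\V$ such that $[\Delta,\Gamma F]=F$ and
\begin{align}
\|(\Gamma F)E(k)\|&\le C\|F\|\jp k^{-(n+1)/2}\log(2+k),\qquad k\ge0,\label{G1}\\
\tn{(\Gamma F)P_l}&\le C(1+l)^{-1/3}\|FP_l\|,\qquad l\ge0.\label{G2}
\end{align}
In particular $\tn{\Gamma F}\le C\|F\|$. The constants depend only on $n$.
\end{proposition}

\begin{proof}
\emph{Step 1: the image of plane waves.} Define $\psi(k):L^2(\Sp)\to L^2(B)$ by
\begin{equation}\label{psi}
\psi(k)=\frac1{2(2\pi)^n}\int_\R\frac{E(p)E(p)^*FE(k)-E(k)E(p)^*FE(p)}{k-p}\,\frac{|p|^{n-1}}p\,dp .
\end{equation}
The integrand is entire in $k$. It is $O(p^{-2})$ at infinity, locally uniformly in $k$, by \eqref{Ebounds}. So $\psi$ is entire, and substituting $-p$ for $p$ gives $\psi(-k)=\psi(k)\Pi$.

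Let $k$ be real. The region $|p-k|\ge1$ contributes at most
\[
C\|F\|\jp k^{(1-n)/2}\int_{|p-k|\ge1}\frac{dp}{\jp p\,|k-p|}\le C\|F\|\jp k^{-(n+1)/2}\log(2+|k|).
\]
For $|p-k|\le1$, the bound on $E'$ shows that the first fraction in \eqref{psi} has norm at most $C\|F\|\jp k^{3(1-n)/2}$. This region contributes at most $C\|F\|\jp k^{-(n+1)/2}$. Thus $\psi$ obeys the bound in \eqref{G1}. The same splitting for complex $k$ shows that $\psi$ is of exponential type.

\emph{Step 2: growth.} Let $k=i\kappa$ with $\kappa>0$, and separate the two terms of \eqref{psi}. Since $E(p)E(p)^*$ is even in $p$, formula \eqref{inversion} gives
\begin{equation}\label{split}
\psi(k)=\mathcal R_\kappa FE(k)-E(k)b(k),\qquad
b(k)=\frac1{2(2\pi)^n}\int_\R\frac{E(p)^*FE(p)}{k-p}\,\frac{|p|^{n-1}}p\,dp .
\end{equation}
Here $\mathcal R_\kappa$ is the resolvent $(\Delta-\kappa^2)^{-1}$ of $\R^n$, compressed to $B$. By analytic continuation,
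\begin{equation}\label{psieq}
(\Delta+k^2)\psi(k)=FE(k)\qquad\text{for all }k\in\mathbb C .
\end{equation}
Both $\|\mathcal R_\kappa\|$ and $\|b(i\kappa)\|$ are at most a constant times $\int_\R\jp p^{-1}|i\kappa-p|^{-1}dp$. So they are bounded for $\kappa\ge1$, and are $O(\log(1/\kappa))$ as $\kappa\to0$.

Fix a harmonic $Y$ of degree $l$ and $\delta\in(0,1)$. For $\kappa\ge1$ put $\omega=e^{-(1-\delta)\kappa|x|}$. By \eqref{weights}, $\|\omega FE(i\kappa)Y\|\le Ce^{\delta\kappa}$. The convolution kernel of $\mathcal R_\kappa$, multiplied by $e^{(1-\delta)\kappa|x|}$, has $L^1$ norm $C_\delta\kappa^{-2}$. Hence $\|\omega\mathcal R_\kappa f\|\le C_\delta\|\omega f\|$, and \eqref{split} yields
\[
\|\psi(i\kappa)Y\|_{L^2(B_r)}\le C_\delta e^{(r+\delta)\kappa}.
\]
For $g$ supported in $\overline B_r$, the function $h(k)=(\psi(k)Y,g)$ is therefore of exponential type, bounded on $\R$, of parity $(-1)^l$, and of type at most $r$ on the imaginary axis. The Phragm\'en--Lindel\"of principle~\cite[Thm.~6.2.4]{Boas} gives
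\begin{equation}\label{type}
|(\psi(k)Y,g)|\le Ce^{r|\operatorname{Im}k|}.
\end{equation}

\emph{Step 3: $\psi(k)Y=O(k^l)$ at the origin.} Let $Y'$ be a harmonic of degree $l'$. Put $m=\max(l-l',0)$ and $a(p)=(FE(p)Y,E(p)Y')$. Then $a(p)=O(p^{l+l'})$ at $0$ and $a(-p)=(-1)^{l+l'}a(p)$. We claim that
\begin{equation}\label{moments}
\int_\R|p|^{n-1}p^{-2-j}a(p)\,dp=0,\qquad0\le j<m .
\end{equation}
If $l+l'+j$ is odd, this follows from parity. Otherwise $l-l'-2-j$ is even and nonnegative, and the integral equals $2\operatorname{tr}(FL)$, where
\[
Lf=\int_0^\infty p^{n-3-j}\,(f,E(p)Y')\,E(p)Y\,dp .
\]
This integral of rank-one operators converges in trace norm, by \eqref{Ebounds}.

To see that $L$ is Volterra, let $f$ vanish on $B_r$ and let $g$ be supported in $\overline B_r$. Then
\[
(Lf,g)=\int_{\R^n}\hat f\,\overline\Phi,\qquad\Phi(p\theta)=p^{-2-j}(g,E(p)Y)\,Y'(\theta).
\]
The radial factor of $\Phi$ extends to an entire function satisfying the hypotheses of Lemma~\ref{l:PW} with degree $l'$. So $\Phi\in L^2$ is the Fourier transform of a function supported in $\overline B_r$, and $(Lf,g)=0$ by Plancherel's theorem. Thus $FL\in\V$, and Lemma~\ref{l:inv} proves \eqref{moments}.

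Now insert
\[
\frac1{k-p}=-\sum_{j<m}\frac{k^j}{p^{j+1}}+\frac{k^m}{p^m(k-p)}
\]
in \eqref{split}. By \eqref{moments} only the last term contributes to $(b(k)Y,Y')$. Since $|p|^{n-2-m}|a(p)|\le C\jp p^{-1}$, we get $(b(i\kappa)Y,Y')=O(\kappa^m\log(1/\kappa))$.

Take $g=g_0(r)Y'(\theta)$. By \eqref{bessel} and \eqref{Ebounds}, the two terms of \eqref{split} contribute $O(\kappa^l\log(1/\kappa))$ and $O(\kappa^{l'+m}\log(1/\kappa))$ to $(\psi(i\kappa)Y,g)$. This function is entire and $l'+m\ge l$, so its Taylor coefficients of order less than $l$ vanish. Such functions $g$ span a dense subspace, which completes the step.

\emph{Step 4: the operator.} For $f\in L^2(\R^n)$ put
\[
Xf=(2\pi)^{-n}\int_0^\infty\psi(k)\hat f(k\,\cdot)\,k^{n-1}dk .
\]
By Step 1 and Cauchy--Schwarz, $X:L^2(\R^n)\to L^2(B)$ is bounded. The Fourier transform of $X^*g$ is $k\theta\mapsto(\psi(k)^*g)(\theta)$. Its coefficient along $Y$ is $\overline{(\psi(k)Y,g)}$.

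If $g$ is supported in $\overline B_r$, then by \eqref{type}, Step 3 and Lemma~\ref{l:PW}, so is every spherical harmonic component of $X^*g$. Hence $Xf$ depends only on $f|_B$ and defines an operator $\Gamma F\in\V$. The formula for $\widehat{X^*g}$ gives $(\Gamma F)E(k)=\psi(k)$, which proves \eqref{G1}. Equation \eqref{psieq} gives $[\Delta,\Gamma F]=F$.

Finally, \eqref{psi} shows that $(\Gamma F)P_l=\Gamma(FP_l)$. For $k\le l/10$, \eqref{Ebounds} gives $\|(\Gamma F)P_lE(k)\|\le C3^{-l}\|FP_l\|$. For $k\ge l/10$ we use \eqref{G1} with $FP_l$ in place of $F$. Integrating in $k$ proves \eqref{G2}.
\end{proof}

\subsection{The kernel equation with a Hilbert--Schmidt source}

The Hilbert--Schmidt operators in $\V$ are those with a kernel in $L^2(\mathcal T)$, where $\mathcal T=\{(x,\xi):|\xi|<|x|<1\}$. On $\mathcal T$ put
\[
\Box=\Delta_x-\Delta_\xi,\qquad s=(|x|^2-|\xi|^2)^{1/2},\qquad\sigma=s^{4/3}.
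\]
For $\tau\ge1$, let $\mathcal H_\tau$ be the space of kernels with finite norm $\|Z\|_\tau=\|\sigma^{-1}e^{-\tau\sigma}Z\|_{L^2(\mathcal T)}$. Note that $\|Z\|_\HS\le e^\tau\|Z\|_\tau$.

\begin{proposition}\label{p:Carleman}
There is a linear map $\Gamma_\tau:L^2(\mathcal T)\to\mathcal H_\tau$ such that
\[
[\Delta,\Gamma_\tau F]=F,\qquad\|\Gamma_\tau F\|_\tau\le2\|F\|_\HS,\qquad\|\Gamma_\tau F\|_\tau\le\tau^{-3/2}\|F\|_\tau .
\]
\end{proposition}

\begin{proof}
We first prove that every $v\in C_c^\infty(B\times\R^n)$ satisfies
\begin{equation}\label{carl}
\tfrac89\sqrt\tau\,\|(1+4\tau\sigma)e^{\tau\sigma}v\|_{L^2(\mathcal T)}\le\|\sigma e^{\tau\sigma}\Box v\|_{L^2(\mathcal T)} .
\end{equation}
No condition is imposed on $v$ at the cone $s=0$.

Suppose first that $v\in C_c^\infty(\mathcal T)$. The operator $D=x\cdot\nabla_x+\xi\cdot\nabla_\xi+n$ is skew-symmetric. For a function $h(s)$, let a prime denote $s\,d/ds$, so that $[D,h]=h'$. From $|\nabla_xs|^2-|\nabla_\xi s|^2=1$ and $\Box s=(2n-1)/s$ we obtain
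\[
[s\Box s,h]=2h'D+h''=[D^2,h],
\]
where $s\Box s$ is the composition of three operators. Hence the symmetric operator $A=D^2-s\Box s$ commutes with functions of $s$. It also commutes with $D$, by homogeneity.

Let $\varphi=\frac13\log s+\tau\sigma$ and $w=e^\varphi v/s$. Then
\[
\sigma e^{\tau\sigma}\Box v=e^\varphi(D^2-A)e^{-\varphi}w=(D^2+\varphi'^2-A)w-(2\varphi'D+\varphi'')w .
\]
The first operator on the right is symmetric, and the second is skew-symmetric and commutes with $A$. The squared norm is at least the cross term, and integration by parts gives
\[
\|\sigma e^{\tau\sigma}\Box v\|^2\ge\int\big(4\varphi''|Dw|^2-\varphi''''|w|^2\big)+4\int\varphi'^2\varphi''|w|^2 .
\]
Here $\varphi'=(1+4\tau\sigma)/3$ and $\varphi''=\frac{16}9\tau\sigma$, so $\varphi'''=\frac43\varphi''$. The first integral therefore equals $\int\varphi''|2Dw+\frac43w|^2\ge0$. Since $|w|^2=\sigma^{-1}e^{2\tau\sigma}|v|^2$, the last term is the square of the left side of \eqref{carl}.

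For general $v$, apply this to $\chi(s^2/\delta)v$, where $\chi$ is smooth, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The commutator $[\Box,\chi(s^2/\delta)]v$ is $O(\delta^{-1})$. It is supported in $\{s^2\le2\delta\}$, a subset of $\mathcal T$ of measure $O(\delta)$ on which $\sigma^2=O(\delta^{4/3})$. Its squared weighted norm is thus $O(\delta^{1/3})$. Letting $\delta\to0$ proves \eqref{carl}.

By \eqref{carl}, the functional $\sigma e^{\tau\sigma}\Box v\mapsto\int_{\mathcal T}Fv$ is well defined and bounded. Represent it as integration against the unique suitable $g$ in the closure of its domain, and put $\Gamma_\tau F=\sigma e^{\tau\sigma}g$. Then
\[
\int_{\mathcal T}(\Gamma_\tau F)\,\Box v=\int_{\mathcal T}Fv,\qquad
\|\Gamma_\tau F\|_\tau\le\frac9{8\sqrt\tau}\Big\|\frac{e^{-\tau\sigma}F}{1+4\tau\sigma}\Big\|_{L^2(\mathcal T)} .
\]
The inequality implies both bounds. The identity, with $v=v_1(x)v_2(\xi)$, gives $[\Delta,\Gamma_\tau F]=F$.
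\end{proof}

\subsection{Backstepping transformation}

We remove the time derivative from \eqref{Seq} by a formal shift of time by the operator $W=\varsigma V$. Define
\[
\Q(t)Z=\sum_{i\ge0}\frac1{i!}\,q^{(i)}(t)\,Z\,(-W)^i .
\]
For time-invariant $q$ this is simply $qZ$. We first solve
\begin{equation}\label{Zeq}
[\Delta,Z(t)]+\Q(t)Z(t)=0 .
\end{equation}

Right multiplication by $W^i$ has norm at most $1/i!$ on each of the spaces $\V$, $\V P_l$, $L^2(\mathcal T)$ and $\mathcal H_\tau$. For $\mathcal H_\tau$, note that it acts on each row $Z(x,\cdot)\in L^2(B_{|x|})$ by the adjoint of the real operator $W^i$. The weight $\sigma^{-1}e^{-\tau\sigma}$ increases with $|\xi|$, so \eqref{weights} applies.

For a smooth function of $t$ with values in a Banach space, put
\[
N(f)=\sum_{m\ge0}\frac{2^m}{(m!)^2}\sup_{t\ge0}\|f^{(m)}(t)\| .
\]
This norm is complete, and submultiplicative by the Leibniz rule. On each of the four spaces, \eqref{qbound} gives
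\[
N(\Q)\le C\sum_{i,m}2^m10^{-i-m}\binom{i+m}i^2\le C\sum_{i,m}(2/5)^i(4/5)^m=:\Lambda<\infty,
\]
with $\Lambda$ independent of $l$ and $\tau$.

Let $Z_0=I$ and $Z_{j+1}=-\Gamma\Q Z_j$. Since $(\Q Z)P_l=\Q(ZP_l)$, estimate \eqref{G2} gives
\[
N(Z_jP_l)\le(C\Lambda)^j(1+l)^{-j/3},\qquad j\ge1,
\]
with $N$ computed in the norm $\tn\cdot$. We have $\frac{n-2}2-\frac{2n}3<-1$. By \eqref{norms} and summation over $l$, it follows that $N(Z_{2n})<\infty$ in the Hilbert--Schmidt norm.

Fix $\tau\ge1$ with $\tau^{3/2}\ge2\Lambda$. By Proposition~\ref{p:Carleman}, the equation
\[
Z_*=-\Gamma_\tau\Q(Z_*+Z_{2n})
\]
is a contraction on the $\mathcal H_\tau$-valued functions with finite norm $N$. If $Z_*$ is its solution, then
\[
Z=I+Z_1+\dots+Z_{2n}+Z_*
\]
solves \eqref{Zeq}, and $N(Z-I)<\infty$ in the norm $\tn\cdot$. In particular $\|Z^{(m)}\|\le C2^{-m}(m!)^2$.

Now set
\begin{equation}\label{Sdef}
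S=\sum_{m\ge0}\frac1{m!}\,Z^{(m)}W^m,\qquad K=S-I .
\end{equation}
By \eqref{V}, this series and its time derivatives converge in $\V$ uniformly in $t$. Since $\tn V<\infty$, both $\tn K$ and $\tn{\dot K}$ are bounded in $t$. The product rule gives $[\Delta,W^m]=\varsigma mW^{m-1}$, so
\[
[\Delta,S]-\varsigma\dot S=-\sum_m\frac{(\Q Z)^{(m)}W^m}{m!}
=-\sum_{i,a,b}\frac{(-1)^i}{i!\,a!\,b!}\,q^{(i+a)}Z^{(b)}W^{i+a+b}=-qS .
\]
The triple series converges absolutely, as its terms are at most $C5^{-i-a}2^{-b}$. The last equality holds because $\sum_{i+a=j}(-1)^i/(i!\,a!)=0$ for $j\ge1$. Thus $S$ solves \eqref{Seq}.

If $q$ is time-invariant, then $S=Z$ depends on neither $t$ nor $\varsigma$. Since $q$ is real, taking the real part of $S$ preserves \eqref{Seq} and all the bounds used here and below. We do so from now on.

\subsection{Invertibility of the transformation}

Let $\chi$ be the indicator of a shell of width $\delta$. We show that $\|\chi K(t)\chi\|\to0$ as $\delta\to0$, uniformly in $t$ and in the shell. There are three kinds of terms in \eqref{Sdef}.
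\begin{itemize}
\item For $Z_j=\Gamma F$, use $\|\widehat{\chi f}\|_{L^\infty}\le C\delta^{1/2}\|f\|$ for $k\le k_0$, and \eqref{G1} for $k\ge k_0$. This gives $\|Z_j\chi\|\le C(k_0^n\delta^{1/2}+k_0^{-1/3})$ for every $k_0\ge1$.
\item For $Z_*$, we have $\|\chi Z_*\chi\|\le e^\tau(2\delta)^{2/3}\|Z_*\|_\tau$.
\item The terms with $m\ge1$ contribute at most $C\|V\chi\|$, and $V$ is compact.
\end{itemize}
By Lemma~\ref{l:inv}, $T=S^{-1}$ belongs to $\V$ and is bounded in $t$. So is $\dot T=-T\dot ST$. Also $T-I=-KT$ is compact. Passing to the operators induced on $L^2(B_{1/2})$ proves (i) and the $L^2$ part of (ii).

For $w\in H^2(B)$, equation \eqref{Seq} reads
\begin{equation}\label{Keq}
\Delta Kw=K\Delta w+(\varsigma\dot S-qS)w .
\end{equation}
Thus $w\mapsto(Kw,\Delta Kw)$ is compact from $H^2(B)$ to $L^2(B)^2$. Let $\rho<1$. By Sobolev extension and interior elliptic regularity, $K$ is compact on $H^2(B_\rho)$, and it is bounded and continuous in $t$ there. As $S$ is injective on $L^2(B_\rho)$, the Fredholm alternative makes it an isomorphism of $H^2(B_\rho)$. Applying \eqref{Seq} to $w=Tu$ now gives (iii) on $B_\rho$.

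The interior estimate from $B_{3/4}$ to $B_{1/2}$, applied to (iii), bounds $T$ on $H^2(B_{1/2})$ uniformly in $t$. Continuity of $T$ follows from that of $S$. Interpolation gives the $H^1$ statements, which completes (ii).

\subsection{The control gain}

Recall that $R=1/2$. We claim that for $k\ge0$ and $\phi\in H^2(B_R)$,
\begin{equation}\label{trace}
\|\gamma\phi\|_{H^{-1/2}}\le C\big(\|\phi\|+\jp k^{-1}\|(\Delta+k^2)\phi\|\big).
\end{equation}
Let $\beta$ be smooth, equal to $1$ near $0$, and supported in $[-\frac14,\frac14]$. For a harmonic $Y$ of degree $l$ put
\[
z=k^{-1}\sin(k(r-R))\,\beta\big((l+1)(R-r)\big)Y(\theta),
\]
with the obvious meaning at $k=0$. On the boundary, $z=0$ and $\partial_rz=Y$. The radial factor is $O(\min(\jp k^{-1},(l+1)^{-1}))$, and the radial factor of $(\Delta+k^2)z$ is $O(l+1)$. Both live in a shell of width $O((l+1)^{-1})$. Hence
\[
\|z\|\le C\jp k^{-1}\|Y\|,\qquad\|(\Delta+k^2)z\|\le C(l+1)^{1/2}\|Y\| .
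\]
Summing over $l$ by orthogonality and using Green's formula proves \eqref{trace} by duality.

By \eqref{Keq}, $(\Delta+k^2)KE(k)=(\varsigma\dot S-qS)E(k)$. Apply \eqref{trace} to $KE(k)g$, and use \eqref{inversion}, \eqref{Ebounds} and Cauchy--Schwarz. For Schwartz $w$ we obtain
\[
\|\gamma Kw\|_{H^{-1/2}}\le C\big(\tn K+\|\varsigma\dot S-qS\|\big)\|w\|_{L^2(\R^n)} .
\]
The left side depends only on $w|_{B_R}$. Multiplying $w$ by cutoffs equal to $1$ on $B_R$, we may therefore replace the last norm by $\|w\|_{L^2(B_R)}$. The same estimate for $K(t)-K(t')$ gives continuity in $t$. Since $G_\pm=\gamma KT$, property (iv) follows. This proves Theorem~\ref{t:transf}. \qed

\section{Observer design}\label{s:obs}

We return to the original variables. The observer transformation is the adjoint of $T_-$.

\begin{proposition}\label{p:adj}
The operator $T_-^*$ is an isomorphism of $H^2\cap H^1_0$ and of $H^1_0$. On both spaces, it and its inverse are bounded and continuous in $t$. For $z\in H^2\cap H^1_0$,
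\begin{equation}\label{adj}
(\Delta+q)T_-^*z=T_-^*\Delta z+\epsilon^{-1}\dot T_-^*z+G_-^*\partial_rz,\qquad
\partial_rT_-^*z=\partial_rz\quad\text{on }\partial B_R .
\end{equation}
\end{proposition}

\begin{proof}
Let $u\in H^2$. By (iii), Green's formula and $\gamma T_-u=\gamma u-G_-u$,
\[
((\Delta+q)u,T_-^*z)=\big(u,\;T_-^*\Delta z+\epsilon^{-1}\dot T_-^*z+G_-^*\partial_rz\big)-\int_{\partial B_R}\gamma u\,\overline{\partial_rz}.
\]
Take first $u\in H^2\cap H^1_0$. Since the Dirichlet Laplacian is self-adjoint on this domain, $T_-^*z$ lies in $H^2\cap H_0^1$ and satisfies the first identity in \eqref{adj}. That identity gives boundedness and continuity in $t$. Taking general $u$ gives the second identity.

The same argument applies to $S=T_-^{-1}$. Indeed $S\Delta=(\Delta+q)S+\epsilon^{-1}\dot S$, and $\gamma(I-S)=-G_-S$ is bounded from $L^2$ to $H^{-1/2}$. The statement for $H^1_0$ follows by interpolation between $L^2$ and $H^2\cap H^1_0$.
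\end{proof}

The error $\tilde u=u-\hat u$ satisfies
\[
\tilde u_t=\epsilon(\Delta+q)\tilde u-c\tilde u-\epsilon G_-^*\partial_r\tilde u,\qquad\gamma\tilde u=0 .
\]
By \eqref{adj}, the substitution $\tilde u=T_-^*\tilde w$ turns this into
\begin{equation}\label{target1}
\tilde w_t=\epsilon\Delta\tilde w-c\tilde w,\qquad\gamma\tilde w=0 .
\end{equation}

\section{Proof of closed-loop stability in the $H^1$ norm}\label{s:stab}

Put $\hat w=T_+\hat u$. By (iii) and \eqref{adj}, system \eqref{obs} becomes
\begin{equation}\label{target2}
\hat w_t=\epsilon\Delta\hat w-c\hat w+\epsilon T_+G_-^*\partial_r\tilde w,\qquad\gamma\hat w=0 .
\end{equation}
By (ii) and Proposition~\ref{p:adj}, the map $(u,\hat u)\mapsto(\tilde w,\hat w)$ is a bijection between the $\mathcal W$-solutions of \eqref{plant}, \eqref{obs} and those of \eqref{target1}, \eqref{target2}. It preserves $H^1$ norms up to constants independent of $t$. The compatibility condition says that $\tilde w(0),\hat w(0)\in H^1_0$.

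For $z(0)\in H^1_0$ and $f\in L^2(0,\infty;L^2)$, the problem $z_t=\epsilon\Delta z+f$, $\gamma z=0$, has a unique solution in $\mathcal W$~\cite[Sec.~7.1]{Evans}. Multiplying by $-\Delta z$ gives
\[
\sup_{t\ge0}\|z\|_{H^1}^2+\int_0^\infty\|z\|_{H^2}^2\,dt\le C\Big(\|z(0)\|_{H^1}^2+\int_0^\infty\|f\|^2dt\Big).
\]
Apply this first to $e^{ct}\tilde w$, with $f=0$. Then apply it to $e^{ct}\hat w$, using
\[
\|T_+G_-^*\partial_r\tilde w\|\le C\|\partial_r\tilde w\|_{H^{1/2}(\partial B_R)}\le C\|\tilde w\|_{H^2}.
\]
This gives existence, uniqueness and the estimate of Theorem~\ref{t:stab}. \qed

\section{Limits of the method}\label{s:limits}

\subsection{A geometric characterization of balls}

In a ball, two chords through a point are divided into pieces whose lengths have the same product. Hence neither chord can be shorter than the other on both sides of the point. This property characterizes balls.

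\begin{lemma}\label{l:geom}
Let $\Omega$ be as in Theorem~\ref{t:sharp}(a). There are $a\in\Omega$, unit vectors $\xi,\eta$ and numbers $s_-<0<s_+$ such that
\begin{equation}\label{nested}
a+[s_-,s_+]\,\xi\subset\Omega,\qquad a+s_\pm\eta\notin\overline\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that no such configuration exists. Let $p$ be a point where $\partial\Omega$ is differentiable, with inner unit normal $\nu$. For a unit vector $\xi$ with $\xi\cdot\nu>0$, let $\ell(\xi)$ be the first $s>0$ with $p+s\xi\notin\Omega$. We claim that
\begin{equation}\label{mono}
0<\xi\cdot\nu<\eta\cdot\nu\quad\Longrightarrow\quad\ell(\xi)\le\ell(\eta).
\end{equation}
Suppose that $0<s_+<\ell(\xi)$ and $p+s_+\eta\notin\overline\Omega$. Choose $\beta$ strictly between $1/(\eta\cdot\nu)$ and $1/(\xi\cdot\nu)$. Then $a=p+d\nu$ and $s_-=-\beta d$ satisfy \eqref{nested} for small $d>0$, a contradiction. So the open set $\{p+s\eta:0<s<\ell(\xi),\ |\eta|=1,\ \eta\cdot\nu>\xi\cdot\nu\}$ lies in $\overline\Omega$. Since $\Omega$ is the interior of $\overline\Omega$, it lies in $\Omega$, which proves \eqref{mono}.

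Assume that $\Omega$ is $C^1$; we show that it is convex. By \eqref{mono}, the normal chord from $p$ to $p'=p+\ell(\nu)\nu$ is a longest chord from $p$. Let $v$ be the component orthogonal to $\nu$ of the inner normal at $p'$. If $v\ne0$, then for small $d>0$ the segment $(p,p'+dv]$ lies in $\Omega$ and is longer, which is impossible. So the chord is normal at both ends, and it is also a longest chord from $p'$.

By transversality, every point of $\Omega$ near $p$ is joined to $p'$ by a segment in $\Omega$, and so lies within distance $\ell(\nu)$ of $p'$. Thus $\Omega$ is locally supported by a hyperplane at every boundary point. By Tietze's theorem~\cite[Part IV]{Valentine}, a connected open set with this property is convex.

For convex $\Omega$ the function $\ell$ is continuous, so by \eqref{mono} it depends only on $\xi\cdot\nu$. Then $\Omega$ is invariant under the isometries fixing the normal line at $p$ pointwise, and its centroid $o$ lies on that line. This holds for almost every $p$. So the Lipschitz function $|x-o|$ has zero tangential gradient almost everywhere on the connected set $\partial\Omega$. It is therefore constant, and $\Omega$ is a ball, a contradiction.
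\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}

\emph{Part (a).} We may take $\epsilon=1$. Fix a configuration \eqref{nested}, in which necessarily $\xi\ne\eta$. Choose a unit vector $e\perp\eta$ and a nonzero $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$. Put
\[
k_j=16^j,\qquad a_j=a+2^{-j}e,\qquad\alpha_j=\exp(-k_j^{1/4}),
\]
\[
\lambda_j(x)=\alpha_j\,\rho\big(\sqrt{k_j}\,(x-a_j)\big)\cos\big(k_j(\xi-\eta)\cdot(x-a_j)\big),\qquad\lambda=\sum_{j\ge j_0}\lambda_j .
\]
For large $j_0$ we have $\lambda\in C_c^\infty(\Omega)$. The support of $\lambda-\lambda_j$ is at distance at least $2^{-j-2}=k_j^{-1/4}/4$ from the line $a_j+\R\eta$.

Suppose that $T$ satisfies \eqref{inter} and that $T-I$ is compact. Write $k=k_j$ and let $j\to\infty$. Below, $s\in[s_-,s_+]$, and $\mu$ denotes positive constants independent of $j$. For a unit vector $\theta$, the Gaussian beam
\[
g_\theta(s,x)=\frac{k^{n/4}}{(1+is)^{n/2}}\exp\Big(ik\big(\theta\cdot(x-a_j)-\tfrac s2\big)-\frac{k|x-a_j-s\theta|^2}{2(1+is)}\Big)
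\]
solves $2ik\,\partial_sg+\Delta g=0$, and its $L^2(\R^n)$ norm depends on neither $k$ nor $s$. Let $u=e^{ics/(2k)}g_\eta$ and $z=\beta g_\xi$, where $\beta\in C_c^\infty(\Omega)$ equals $1$ near the segment in \eqref{nested}. By \eqref{inter},
\[
\frac d{ds}(Tu,z)=-\frac i{2k}(\lambda u,T^*z)+O(e^{-\mu k}).
\]
By \eqref{nested}, $\|u(s_\pm)\|_{L^2(\Omega)}=O(e^{-\mu k})$. Also $\|(\lambda-\lambda_j)u\|=O(e^{-\mu\sqrt k})$. Integrating in $s$ gives
\begin{equation}\label{small}
\int_{s_-}^{s_+}(\lambda_ju,T^*z)\,ds=O(e^{-\mu\sqrt k}).
\end{equation}

We now evaluate this integral directly. The functions $z$ are bounded in $L^2$ and tend to zero in $L^1$, uniformly in $s$. Since $T^*-I$ is compact, $\sup_s\|T^*z-z\|\to0$. Moreover $\int\|\lambda_ju\|\,ds\le C\alpha_jk^{-1/2}$. So replacing $T^*z$ by $z$ changes the integral by $o(\alpha_jk^{-1/2})$.

Substitute $x=a_j+k^{-1/2}X$ and $s=k^{-1/2}t$. Dominated convergence and the Riemann--Lebesgue lemma give
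\[
\frac{\sqrt k}{\alpha_j}\int_{s_-}^{s_+}(\lambda_ju,z)\,ds\;\longrightarrow\;\frac12\int_\R\int_{\R^n}\rho(X)\,e^{-(|X-t\eta|^2+|X-t\xi|^2)/2}\,dX\,dt>0 .
\]
As $\alpha_j=\exp(-k^{1/4})$, this contradicts \eqref{small}.

\emph{Part (b).} Let $u=T_+^{-1}w$, where $w=e^{-ct}$ is constant in space. By (ii) and (iii), $u_t=\epsilon\Delta u+\lambda(t)u$ in $B_R$. So $v=u\exp(-\int_0^t\lambda)$ solves the heat equation. By its classical interior regularity, $v$ is smooth and $v(\cdot,0)$ is locally Gevrey of order two.

The operator $T_+^{-1}-I$ is compact and Volterra, so its norm on $L^2(B_r)$ tends to zero with $r$. Hence $u(t,0)=e^{-ct}$. Therefore the positive function $v(t,0)=\exp(-ct-\int_0^t\lambda)$ is locally Gevrey of order two, and so is its logarithmic derivative $-c-\lambda$. \qed

\section{Conclusion}\label{s:concl}

On a ball, every bounded reaction coefficient satisfying \eqref{hyp}, and in particular every time-invariant one, can be removed by a Volterra transformation. This gives an output-feedback design with any decay rate. Among bounded convex or $C^1$ domains, only balls admit a transformation of the form identity plus compact for every smooth coefficient.

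Some questions remain. The gains are obtained from convergent series and a least-norm problem, not in closed form as for constant coefficients. We have not determined the optimal growth of $\|T\|\,\|T^{-1}\|$ with $\|\lambda\|_{L^\infty}$, nor the best constant in \eqref{hyp}. Theorem~\ref{t:sharp}(a) does not cover transformations with $T-I$ noncompact, and it does not restrict dynamic designs such as~\cite{V26}.

\end{document}
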